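\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\HH}{\mathbb H}
\newcommand{\rr}{\mathbb R}
\newcommand{\Om}{\Omega}
\newcommand{\cL}{\mathcal L}
\newcommand{\ep}{\epsilon}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\ent}{\operatorname{ent}}

\begin{document}

\title{The hook integral for skew shapes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a formula for the constant $c$ in the expansion $\log f^{\lambda/\mu}=\frac12 n\log n+cn+o(n)$ of the number of standard Young tableaux, for an arbitrary limit shape. It is an explicit integral attached to analytic functions which uniformize the shape. For polygons with sides of any slopes the integral becomes a finite product over pairs of vertices, and for dilations of any fixed skew diagram the number $e^{c-1/2}$ is algebraic. As an application, we solve Stanley's extremal problem for Schubert polynomials of $321$-avoiding permutations.
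\end{abstract}

\maketitle

\section{Introduction}

\subsection{Foreword}
A product formula does two jobs: it counts, and it gives the asymptotics for free. For standard Young tableaux of straight shape, the first job is done by the hook-length formula, and the second by the \emph{hook integral} of Logan--Shepp and Vershik--Kerov~\cite{LS,VK}. For skew shapes product formulas are rare. Morales, Pak and Panova~\cite{MPP} found a six-parameter family which has one, derived the exact asymptotics for that family, and cautioned that it should be regarded as a coincidence.

We show that the second job can be done in general. We present:

\smallskip
$\bullet$ \ a \emph{hook integral} for arbitrary skew limit shapes,

$\bullet$ \ an asymptotic \emph{product formula} for polygonal shapes,

$\bullet$ \ the largest principal evaluation of \emph{Schubert polynomials} of $321$-avoiding permutations, to first order.

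\subsection{Number of SYT of skew shape}
A \emph{shape} $\Om$ is the region between the graphs of two $\frac12$-Lipschitz functions $h_0\le h_1$ on $[0,L]$ which agree at $L$ and vanish at~$0$. Its area is denoted by $A$. It is \emph{connected} if $h_0<h_1$ on $(0,L)$. A skew diagram $\nu=\lambda/\mu$ becomes a shape under the area preserving map $(i,j)\mapsto(j-i,\frac{i+j}2)$ and a translation; then $h_0$ is the boundary of $\mu$ and $h_1$ is the boundary of~$\lambda$.

Let $f^\nu$ be the number of standard Young tableaux of shape $\nu$, and let $\tau(\nu):=f^\nu/|\nu|!$. If diagrams $\nu_k$ of size $n=n_k$ satisfy $\frac1k\nu_k\to\Om$, then the limit
\begin{equation}\label{eq:S}
S(\Om)\,:=\,\lim_{k\to\infty}\frac1{k^2}\log\bigl(k^n\,\tau(\nu_k)\bigr)
\end{equation}
exists. For $A>0$ this says that
\[
\log f^{\nu_k}=\tfrac12\,n\log n+c\,n+o(n),\qquad c=S/A-1+\tfrac12\log A .
\]
The existence of $c$ was conjectured in~\cite{MPPa} and proved by Morales, Pak and Tassy~\cite{MPT}; see also~\cite{Sun,Gord}. In these papers $c$ is the value of a two-dimensional variational problem, which is not solved there.

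Here is the solution. Let $a,b$ be positive measures on $(0,\infty)$ with the same finite mass $L>0$. We call the functions
\begin{equation}\label{eq:pair}
X(u)=\int\frac{u}{u+p}\,da(p),\qquad Y(u)=\int\frac{u}{u-p}\,db(p)
\end{equation}
a \emph{pair}. On the upper half-plane $\HH$ we have $\im X>0>\im Y$, so $\xi:=X-Y$ maps $\HH$ to itself. The function $X$ maps $(0,\infty)$, and $Y$ maps $(-\infty,0)$, bijectively onto $(0,L)$. Put $s(u):=\frac12-\frac1\pi\arg\xi(u+i0)$, and define $h_0,h_1$ by $h_0(0)=h_1(0)=0$ and
\begin{equation}\label{eq:shape}
h_1'\bigl(X(u)\bigr)=s(u)\ \text{ for a.e. } u>0,\qquad h_0'\bigl(Y(u)\bigr)=s(u)\ \text{ for a.e. } u<0 .
\end{equation}

\begin{thm}[hook integral]\label{t:main}
For every pair, \eqref{eq:shape} defines a connected shape $\Om$, and $S(\Om)$ is equal to
\[
I(X,Y)\,:=\,\frac1\pi\int_\HH\bigl|tX'+(1-t)Y'\bigr|^2\,\log\frac{e}{|X-Y|}\ d^2u,\qquad\text{where}\quad t=\frac{\im Y}{\im(Y-X)}\,.
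\]
\end{thm}

A \emph{cut} of $\Om$ is a line of slope $\pm\frac12$ which is a one-sided tangent both to the graph of $h_0$ and to the graph of $h_1$. In a polygon, this means that a lower side and an upper side lie on the same row or column line.

\begin{thm}[uniformization]\label{t:unif}
Every connected shape without cuts is the shape of a pair. A pair is determined by its shape, up to the dilations $u\mapsto Ru$.
\end{thm}

A shape with cuts may fall apart into pieces, and $S$ is then the sum of their hook integrals. Theorem~\ref{t:all} makes this precise for \emph{every} shape.

\subsection{Product formulas}
Let $\Om$ be a polygon. Traverse its boundary clockwise. For a vertex $v$, let $x_v$ be its abscissa and let $\ep_v$ be the jump of the slope at~$v$. For a skew diagram all $\ep_v=\pm1$, and $x_v$ is the content of the corner up to a shift. A pair assigns to each vertex a point $u_v$, with $X(u_v)=x_v$ on the upper boundary and $Y(u_v)=x_v$ on the lower one. The left end $W$ has $u_W=0$ and the right end $E$ has $u_E=\infty$.

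\begin{thm}[product formula]\label{t:prod}
Let $\Om$ be a connected polygon without cuts, with sides of arbitrary slopes. Then $|\xi(u)|=K\prod_{v\ne E}|u-u_v|^{\ep_v}$ for some $K>0$, and
\begin{equation}\label{eq:prod}
e^{S(\Om)}\,=\,\Bigl(\frac{e^{3/2}}{K}\Bigr)^{\!A}\,\prod_{\{v,w\}}|u_v-u_w|^{-\frac12\,\ep_v\ep_w(x_v-x_w)^2},
\end{equation}
where the product is over unordered pairs of distinct vertices other than~$E$.
\end{thm}

For straight shapes one can choose the coordinate so that $u_v=x_v$, and \eqref{eq:prod} is the classical hook integral. In general the contents $x_v$ stay in the exponents, and the hook lengths are replaced by the distances $|u_v-u_w|$. As in the Schwarz--Christoffel formula, the points $u_v$ are the unique solution of a finite system of equations.

\begin{cor}\label{c:alg}
Let $\nu$ be any nonempty skew diagram, let $k\nu$ be its dilation, and let $N=k^2|\nu|$. Then $\bigl(f^{k\nu}/\sqrt{N!}\bigr)^{1/N}\to e\cdot\alpha$ for an algebraic number~$\alpha$.
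\end{cor}

\subsection{Principal evaluations of Schubert polynomials}
Stanley~\cite{St} asked for the growth of the maximum of $\Upsilon_w:=\mathfrak S_w(1,\ldots,1)$ over $w\in S_n$, and for the shape of the extremal permutations. The problem was solved for layered permutations in~\cite{MPPl}; see~\cite{APP} for recent computations. We solve it for $321$-avoiding permutations, which correspond to skew shapes. The optimal shape is not a polygon.

\begin{thm}\label{t:321}
Let $U(n)$ be the maximum of $\Upsilon_w$ over $321$-avoiding $w\in S_n$. Then
\[
\lim_{n\to\infty}\frac{\log U(n)}{n^2}\,=\,\frac14\log\frac{27}{16}\,.
\]
This rate is attained by permutations whose skew shapes converge to the shape over $[0,1]$ with
$h_1'(x)=-h_0'(x)=\frac2\pi\arctan\sqrt{\max\{3-4x^2,0\}}-\frac12$.
\end{thm}

\subsection{Structure of the paper}
Section~\ref{s:back} collects the background. We prove Theorem~\ref{t:main} in Section~\ref{s:hook} and Theorem~\ref{t:unif} in Section~\ref{s:unif}. The product formula and examples are in Section~\ref{s:prod}, and Schubert polynomials are in Section~\ref{s:schub}. We conclude with final remarks in Section~\ref{s:fin}.

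\section{Notation and Background}\label{s:back}

\subsection{Continuity}
Convergence of shapes means convergence of $L$ and uniform convergence of $h_0,h_1$, extended by constants. Recall that $\tau(\nu)$ is the volume of the set of increasing maps $\nu\to[0,1]$.

\begin{lemma}\label{l:cont}
Suppose $\nu=\lambda/\mu$ and $\tilde\nu=\tilde\lambda/\tilde\mu$ lie in a square of side $Ck$, and that $|\lambda\triangle\tilde\lambda|+|\mu\triangle\tilde\mu|\le\delta k^2$ with $\delta<\frac12$. Then $\log\bigl(k^{|\nu|}\tau(\nu)\bigr)$ and $\log\bigl(k^{|\tilde\nu|}\tau(\tilde\nu)\bigr)$ differ by $O_C\bigl(k^2\delta\log\frac1\delta\bigr)$.
\end{lemma}

\begin{proof}
Passing through $(\lambda\cup\tilde\lambda)/(\mu\cap\tilde\mu)$, we may assume that $\tilde\nu=\nu\sqcup P$, where $P$ is a lower or upper set with $d\le\delta k^2$ cells. Then
\[
(1-\delta)^{|\nu|}\,\delta^d\,\tau(\nu)\,\tau(P)\,\le\,\tau(\tilde\nu)\,\le\,\tau(\nu)\,\tau(P).
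\]
The set $P$ lies on $2Ck$ antidiagonals, which are the ranks, and on $2Ck$ diagonals, which are chains. Hence $(2Ck)^{-d}\le\tau(P)\le(2Ck)^d/d!$.
\end{proof}

\subsection{Lozenge tilings}
Let $e_N(\nu)$ count the fillings of $\nu$ with $1,\ldots,N$ which increase strictly along rows and weakly along columns. The number $N^n\tau(\nu)$ lies between the numbers of strictly and of weakly increasing fillings, and adding $i+j$ turns a weak filling into a strict one. So if $i+j$ has range at most $r<N$ on $\nu$, then
\begin{equation}\label{eq:eN}
(N-r)^n\,\tau(\nu)\,\le\,e_N(\nu)\,\le\,(N+r)^n\,\tau(\nu).
\end{equation}
These fillings are systems of non-intersecting paths with $N$ steps, one path for each row. Equivalently, they are lozenge tilings of a dented parallelogram.

An \emph{interpolation} of $\Om$ is a Lipschitz function $G(x,t)$ on $[0,L]\times[0,1]$ with $G(\cdot,0)=h_0$ and $G(\cdot,1)=h_1$. Let $\mathcal G_M(\Om)$ be the set of interpolations with $0\le G_t/M\le\frac12-G_x\le1$. The entropy of lozenge tilings with lozenge densities $j$, $\rho-j$, $1-\rho$ is
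\[
\ent(\rho,j)=\int_0^j\log\frac{\sin\pi(\rho-y)}{\sin\pi y}\,dy .
\]
We use the variational principle of Cohn, Kenyon and Propp in the following form.

\begin{thm}[{\cite{CKP}, see \cite[Thm.~5.15]{Gor}}]
If $\frac1k\nu_k\to\Om$ and $M>L$ is an integer, then
\[
\lim_{k\to\infty}\frac1{k^2}\log e_{Mk}(\nu_k)\,=\max_{G\in\mathcal G_M(\Om)}\iint M\ent\bigl(\tfrac12-G_x,\,G_t/M\bigr)\,dx\,dt .
\]
\end{thm}

Put $\sigma_M(s,J):=M\ent(\frac12-s,J/M)-J\log M$. By \eqref{eq:eN}, the limit \eqref{eq:S} exists and
\begin{equation}\label{eq:var}
S(\Om)\,=\,\lim_{M\to\infty}\ \max_{G\in\mathcal G_M(\Om)}\iint\sigma_M(\nabla G)\,dx\,dt .
\end{equation}
By Lemma~\ref{l:cont}, \emph{the function $S$ is continuous}. Finally, let
\[
\sigma(s,J):=J\log\frac{e\cos\pi s}{\pi J}\,,\qquad |s|<\tfrac12,\ \ J>0 .
\]
We have $\sigma_{JJ}<0$ and the Hessian determinant is $\pi^2$, so $\sigma$ is strictly concave.

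\begin{lemma}\label{l:sigma}
{\rm(a)} For every $g>0$ we have $\sigma_M(s,J)\le-J\log g+\frac g\pi\cos\pi s+\frac{g^2}{2M}$.

{\rm(b)} If an interpolation $G$ of $\Om$ satisfies $|G_x|<\frac12$ and $0<\pi G_t\le g\cos\pi G_x$ for a constant $g$, then $S(\Om)\ge\iint\sigma(\nabla G)$.
\end{lemma}

\begin{proof}
(a) For $z>0$, the maximum of $\ent(\rho,j)+j\log z$ is attained at $\pi j=\arg(1+ze^{i\pi\rho})$. It equals $\frac1\pi\int_0^{\pi\rho}\log|1+ze^{i\phi}|\,d\phi$, since both quantities vanish as $z\to0$ and have derivative $j$ in $\log z$. Now use $\log|1+ze^{i\phi}|\le z\cos\phi+z^2/2$ with $z=g/M$.

(b) Let $M>g$, $\rho=\frac12-G_x$ and $0\le y\le G_t/M$. Then $\sin\pi(\rho-y)\ge(1-g/M)\sin\pi\rho$ and $\sin\pi y\le\pi y$. Thus $G\in\mathcal G_M(\Om)$ and $\sigma_M(\nabla G)\ge\sigma(\nabla G)+G_t\log(1-g/M)$. Apply \eqref{eq:var}.
\end{proof}

\subsection{Pick functions}\label{ss:pick}
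A holomorphic map $\xi:\HH\to\HH$ has finite nonzero nontangential limits a.e. The function $\arg\xi$ is the Poisson integral of its boundary values, and these determine $\xi$ up to a positive factor. By the Schwarz--Pick lemma,
\begin{equation}\label{eq:SP}
\bigl|\log\xi(Re^{i\phi})-\log\xi(iR)\bigr|\,\le\,\log\frac2{\sin\phi}\,.
\end{equation}
Suppose a holomorphic function on $\mathbb C\setminus(-\infty,0]$ has nonnegative imaginary part on $\HH$, and is real and bounded on $(0,\infty)$. Then it equals a constant plus $\int\frac u{u+p}\,da(p)$ for a finite measure $a$; see \cite[Ch.~6]{SSV}.

\section{The hook integral}\label{s:hook}

\subsection{Elementary bounds}
A \emph{partial pair} is obtained from \eqref{eq:pair} by allowing any two nonzero finite measures, and adding real constants to $X$ and~$Y$. We define $\xi$, $s$, $t$ and $I(X,Y)$ as before. For $u\in\HH$, the numbers $t=t(u)\in(0,1)$ and $x=x(u)$ are the unique real solution of
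\begin{equation}\label{eq:root}
tX(u)+(1-t)Y(u)=x,\qquad\text{so that}\quad X=x+(1-t)\xi,\quad Y=x-t\xi .
\end{equation}
Write $f':=tX'+(1-t)Y'$. Differentiating gives $f'du=dx-\xi\,dt$, whence
\begin{equation}\label{eq:jac}
|f'|^2\,d^2u\,=\,\im\xi\ dx\,dt .
\end{equation}

Define the \emph{local mass} at scale $R>0$ by
\[
m(R):=RX'(R)+R\,|Y'(-R)|=\int\frac{Rp}{(R+p)^2}\,d(a+b)(p).
\]
It tends to $0$ as $R\to0,\infty$, and $\log m$ is $1$-Lipschitz in $\log R$. Also $m(R)\le\im\xi(iR)$. For a pair, $\int m\,dR/R=2L$, and $m(R)$ is at most both $X(R)+Y(-R)$ and $2L-X(R)-Y(-R)$.

Let $u=Re^{i\phi}\in\HH$. If $\re u\ge0$, then $|u+p|^2\ge\frac12(R+p)^2$, so $|uX'(u)|\le2m(R)$ and $\im X(u)\le2m(R)\sin\phi$. The same holds for $-Y$ when $\re u\le0$. In all cases,
\begin{equation}\label{eq:tight}
\min\{t,1-t\}\,\im\xi(u)\,\le\,2\,m(R)\sin\phi .
\end{equation}

\subsection{Regular pairs}
A pair is \emph{regular} if $X,Y$ extend analytically to $\overline\HH\setminus\{0\}$, with $\im\xi>0$ there, and both tend to $0$ as $u\to0$ and to $L$ as $u\to\infty$. Every pair is the limit, as $\eta\uparrow1$, of its \emph{regularizations}
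\[
X_\eta(u):=X(u^\eta),\qquad Y_\eta(u):=Y\bigl(-(-u)^\eta\bigr),
\]
which are regular pairs by \S\ref{ss:pick}.

Fix a regular pair, $t\in(0,1)$ and a real $x\ne0,L$. The function $tX+(1-t)Y-x$ equals $-x$ at $0$ and $L-x$ at $\infty$. Its imaginary part is negative on the positive axis and positive on the negative axis. By the argument principle, \eqref{eq:root} has exactly one root in $\HH$, a simple one, if $0<x<L$, and no roots otherwise. The same follows for $x=0,L$, since roots persist under perturbation. The positive axis is mapped onto $t=1$ and the negative axis onto $t=0$, and $f'\ne0$ on both. Thus $u\mapsto(x,t)$ is a diffeomorphism of $\overline\HH\setminus\{0\}$ onto $(0,L)\times[0,1]$.

We now regard $\xi$ as a function of $(x,t)$. It is bounded, and it tends to $0$ uniformly as $x\to0,L$. Since $|X|\le L$ for $\re u\ge0$ and $|Y|\le L$ for $\re u\le0$, \eqref{eq:root} gives
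\begin{equation}\label{eq:bound}
|\xi(x,t)|\,\le\,2L/\min\{t,1-t\}.
\end{equation}
Put $\ell:=\log\xi-\frac{i\pi}2$. From $f'du=dx-\xi\,dt$ we obtain the complex Burgers equation
\begin{equation}\label{eq:burg}
\ell_t+\xi_x=0 .
\end{equation}
So the form $\ell\,dx-\xi\,dt$ is closed, and we can define a function $h$ by
\[
dh=-\tfrac1\pi\im(\ell\,dx-\xi\,dt),\qquad\text{that is,}\quad h_x=\tfrac12-\tfrac1\pi\arg\xi,\quad h_t=\tfrac1\pi\im\xi .
\]
It is constant on the sides $x=0$ and $x=L$, and we take it to be $0$ on the first. Then \eqref{eq:shape} defines a shape $\Om$, and $h$ is an interpolation of it. By \eqref{eq:burg} we have $\partial_t\im\xi+\frac12\partial_x\im\xi^2=0$, so $\int h_t\,dx$ does not depend on $t$. Therefore
\begin{equation}\label{eq:energy}
\int_0^Lh_t(x,t)\,dx=A\qquad\text{for all }t .
\end{equation}
Finally, by \eqref{eq:root} the form $\ell\,dx-\xi\,dt$ equals both $\ell\,dY+d[t(\xi\ell-\xi)]$ and $\ell\,dX-d[(1-t)(\xi\ell-\xi)]$. Integrating along two quarter circles gives
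\begin{equation}\label{eq:gap}
h_1\bigl(X(R)\bigr)-h_0\bigl(Y(-R)\bigr)=-\frac1\pi\im\Bigl[(\xi\ell-\xi)(iR)+\int_{-R}^{iR}\ell\,dY+\int_{iR}^{R}\ell\,dX\Bigr].
\end{equation}

\begin{prop}\label{p:reg}
For a regular pair, $S(\Om)=\iint\sigma(\nabla h)=\iint h_t\log\frac e{|\xi|}=I(X,Y)$.
\end{prop}

\begin{proof}
We have $\pi h_t=|\xi|\cos\pi h_x$. This gives the second equality, and \eqref{eq:jac} gives the third. Lemma~\ref{l:sigma}(b) gives $S(\Om)\ge\iint\sigma(\nabla h)$.

Conversely, let $G\in\mathcal G_M(\Om)$. Apply Lemma~\ref{l:sigma}(a) with $g=|\xi|$, and bound $\cos\pi G_x$ by the tangent line at $h_x$. We get
\[
\sigma_M(\nabla G)\,\le\,\sigma(\nabla h)-(G-h)_t\log|\xi|-(G-h)_x\re\xi+\frac{|\xi|^2}{2M}\,.
\]
By the real part of \eqref{eq:burg}, the two middle terms add up to
\begin{equation}\label{eq:div}
-\partial_t\bigl[(G-h)\log|\xi|\bigr]-\partial_x\bigl[(G-h)\re\xi\bigr].
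\end{equation}
Integrate over $[\delta,L-\delta]\times[0,1]$. The first term of \eqref{eq:div} contributes nothing, since $G=h$ for $t=0,1$. The contribution of the second tends to $0$ with $\delta$, since $\xi$ does. Now let $M\to\infty$ in \eqref{eq:var}.
\end{proof}

\subsection{Limits of regular pairs}
Suppose that pairs $(X_j,Y_j)$ converge locally uniformly to a partial pair. Then $s_j\to s$ weakly, while $X_j'\to X'$ and $Y_j'\to Y'$ locally uniformly on the respective half-axes. Hence
\begin{equation}\label{eq:weak}
\int_u^{u'}s_j\,dX_j\to\int_u^{u'}s\,dX\qquad\text{for }0<u<u'<\infty,
\end{equation}
and likewise for $Y$ on the negative axis.

\begin{lemma}\label{l:lim}
Let $(X_j,Y_j)$ be regular pairs whose shapes converge to $\Om$. After passing to a subsequence, there are at most countably many sequences of scales $(R^i_j)_j$, whose mutual ratios tend to $0$ or $\infty$, with the following properties.

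{\rm(a)} The functions $X_j(R_j^iu)$, $Y_j(R_j^iu)$ converge to a partial pair $(X^i,Y^i)$. Its map $u\mapsto(x,t)$ is a diffeomorphism of $\HH$ onto an open set $\cL^i$, and these sets are disjoint.

{\rm(b)} We have $\xi_j(x,t)\to\xi^i(x,t)$ on $\cL^i$, and $\im\xi_j(x,t)\to0$ at all other points of $(0,L)\times(0,1)$.

{\rm(c)} We have $S(\Om)=\sum_iI(X^i,Y^i)$, and the family is nonempty if $A>0$.
\end{lemma}

\begin{proof}
Since $\int m_j\,dR/R=2L_j$ and $\log m_j$ is Lipschitz in $\log R$, for each $\delta>0$ the set $\{m_j\ge\delta\}$ is covered by boundedly many intervals $[R,2R]$. A diagonal argument gives a subsequence and scales $R^i_j$ with diverging ratios such that, for each $\delta$ and all large $j$, this set is within a bounded factor of finitely many of the scales. By Montel's theorem we may assume that the rescaled functions converge. Discard the scales for which $X^i$ or $Y^i$ is constant. The other limits are partial pairs, by \S\ref{ss:pick}.

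The function $tX^i+(1-t)Y^i$ is not constant, because its two terms have singularities on different half-axes. By Hurwitz's theorem, each root of \eqref{eq:root} for $(X^i,Y^i)$ is the limit of the unique rescaled roots $u_j/R^i_j$. So the root is unique and simple, and it exists for at most one~$i$. This proves (a) and the first part of (b).

Suppose that $\im\xi_j(x,t)\ge\delta$ for infinitely many $j$. By \eqref{eq:tight}, both $m_j(|u_j|)$ and $\sin\arg u_j$ are bounded below. So for one of the scales, $u_j/R^i_j$ has a limit point in $\HH$. At this point $\im X^i>0>\im Y^i$, so the scale was not discarded, and $(x,t)\in\cL^i$. This proves (b).

By (b), \eqref{eq:bound} and $\im\xi_j\le|\xi_j|$, the functions $\im\xi_j\log(e/|\xi_j|)$ converge pointwise, to $0$ off the sets $\cL^i$. They are uniformly bounded for $t$ away from $0$ and~$1$. By \eqref{eq:bound} and \eqref{eq:energy}, their $L^1$ norms in $x$ are $O\bigl(1+|\log t(1-t)|\bigr)$. So their integrals converge. Proposition~\ref{p:reg}, the continuity of $S$, and \eqref{eq:jac} give the formula in (c). If the family is empty, then \eqref{eq:energy} at $t=\frac12$ gives $A=0$.
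\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:main}]
Consider the regularizations of $(X,Y)$. For $R$ near $0$, the numbers $X_\eta(R)$ and $Y_\eta(-R)$ are uniformly small. For large $R$, they are uniformly close to $L$. By \eqref{eq:weak}, the shapes $\Om_\eta$ converge to the functions \eqref{eq:shape}, which therefore define a shape $\Om$. Moreover $m_\eta(R)$ is uniformly small for $R$ near $0$ and $\infty$. So in Lemma~\ref{l:lim} we can take the single scale $R_j=1$, and $S(\Om)=I(X,Y)$.

Let $\cL$ be the image of $u\mapsto(x,t)$. As $R$ goes from $0$ to $\infty$, the number $x(iR)$ goes from $0$ to $L$. Hence the open set $\cL$ meets every vertical line over $(0,L)$. By Fatou's lemma, $h_1(x)-h_0(x)\ge\frac1\pi\int_{(x,t)\in\cL}\im\xi\,dt>0$.
\end{proof}

\section{Uniformization of skew shapes}\label{s:unif}

\subsection{Uniqueness}

\begin{lemma}\label{l:uniq}
Two pairs with the same shape differ by a dilation of $u$.
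\end{lemma}

\begin{proof}
Mark the second pair with a tilde. Let $h_\eta,\tilde h_\eta$ be the interpolations attached to the regularizations, and let $G_\eta=\frac12(h_\eta+\tilde h_\eta)$. Since the cosine is concave, Lemma~\ref{l:sigma}(b) applies to $G_\eta$, which interpolates a shape converging to~$\Om$. By Proposition~\ref{p:reg} and the continuity of $S$, the nonnegative function
\[
\sigma(\nabla G_\eta)-\tfrac12\sigma(\nabla h_\eta)-\tfrac12\sigma(\nabla\tilde h_\eta)
\]
tends to $0$ in $L^1$, and hence a.e.\ along a subsequence.

On $\cL$, the gradient $\nabla h_\eta$ converges to an interior point of the domain of $\sigma$. By strict concavity, $\nabla\tilde h_\eta$ has the same limit a.e.\ on $\cL$. By Lemma~\ref{l:lim}(b), almost every point of $\cL$ lies in $\tilde\cL$, and $\tilde\xi=\xi$ there. This extends to every point of $\cL$: as we approach it, the roots $\tilde u$ stay in a compact subset of $\HH$ by \eqref{eq:tight}. By symmetry, $\cL=\tilde\cL$.

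By \eqref{eq:root}, the diffeomorphism $g:u\mapsto\tilde u$ of $\HH$ satisfies $\tilde X\circ g=X$ and $\tilde Y\circ g=Y$. So it is holomorphic, and thus a M\"obius map. The only boundary point at which $\tilde X$ and $\tilde Y$ both tend to $0$ is $0$, and the only one at which both tend to $L$ is $\infty$. Therefore $g$ fixes $0$ and $\infty$.
\end{proof}

\subsection{Cuts}

\begin{lemma}\label{l:ends}
Each partial pair $(X,Y)$ in Lemma~\ref{l:lim} satisfies \eqref{eq:shape}. Let $x_1,x_0$ be the limits of $X(R),Y(-R)$ as $R\to\infty$. Then the points $(x_1,h_1(x_1))$ and $(x_0,h_0(x_0))$ either coincide or lie on a cut. The same holds as $R\to0$.
\end{lemma}

\begin{proof}
Equation \eqref{eq:shape} follows from \eqref{eq:weak}. Identity \eqref{eq:gap} passes to the limit by \eqref{eq:SP} and dominated convergence.

Let $R\to\infty$. Then $m=m(R)\to0$ and $\xi(iR)\to d:=x_1-x_0$. Since $|\xi(iR)|\ge m$, the bound \eqref{eq:SP} shows that both integrals in \eqref{eq:gap} are $O(m\log\frac1m)$. Hence
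\[
h_1(x_1)-h_0(x_0)=\tfrac12|d| .
\]
If $d=0$, the two points coincide.

Let $d>0$. The two points lie on a line of slope $\frac12$, and $\arg\xi(iR)\to0$. By the Poisson formula, the mean of $\arg\xi\ge0$ over $R\le|u|\le2R$ tends to~$0$. On $[R,2R]$ the derivative $X'$ varies by a factor of at most~$4$. So the mean of $s$ over $(R,\infty)$ with respect to $dX$ tends to $\frac12$. This says that $h_1$ has left derivative $\frac12$ at $x_1$. In the same way $h_0$ has left derivative $\frac12$ at $x_0$, so the line is a cut. For $d<0$ use $\pi-\arg\xi$ and slope $-\frac12$. The case $R\to0$ is identical.
\end{proof}

\begin{cor}\label{c:closed}
If a connected shape without cuts is a limit of shapes of pairs, then it is the shape of a pair.
\end{cor}

\begin{proof}
We may take the approximating pairs to be regular. Lemma~\ref{l:lim} gives at least one partial pair. By Lemma~\ref{l:ends}, its two arcs meet at both ends. Since the shape is connected, the ends have abscissas $0$ and~$L$. So the partial pair is a pair, and it satisfies \eqref{eq:shape}.
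\end{proof}

\subsection{Proof of Theorem~\ref{t:unif}}\label{ss:exist}
We first treat polygons whose slopes are in $(-\frac12,\frac12)$. They have no cuts.

Fix $r\ge1$. Let $\mathcal S$ be the set of connected shapes with $r$ marked points in the interior of each of the two graphs, which are linear between the marks and have all slopes in $(-\frac12,\frac12)$. The number $L$, the abscissas of the marks, their heights, and $h_1(L)$ identify $\mathcal S$ with an open subset of $\rr^{4r+2}$. For fixed $L$ and abscissas, the admissible heights form a nonempty convex set. Hence $\mathcal S$ is connected.

Let $\mathcal P$ be the set of the following data:
\begin{itemize}
\item a number $K>0$;
\item $r$ positive and $r$ negative points $u_v$, the smallest positive one being $1$;
\item a function $s:\rr\to(-\frac12,\frac12)$, constant between these points and $0$, with $\ep_W:=s(0+)-s(0-)>0$ and $\ep_E:=s(-\infty)-s(+\infty)>0$.
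\end{itemize}
This is also an open subset of $\rr^{4r+2}$. Let $\xi:\HH\to\HH$ be the function with boundary argument $\pi(\frac12-s)$ and $|\xi|=K\prod|u-u_v|^{\ep_v}$. Here $\ep_v$ are the jumps of $s$, including the one at~$0$. All $\ep_v>-1$, and $\xi$ decays like a power at $0$ and at $\infty$. By Cauchy's formula for $\xi(u)/u$, we have $\xi=X-Y$ with
\[
da(p)=\frac{\im\xi(-p)}{\pi p}\,dp,\qquad db(p)=\frac{\im\xi(p)}{\pi p}\,dp .
\]
The two masses are equal because $\xi(\infty)=0$. By Theorem~\ref{t:main}, the shape of this pair, marked at $X(u_v)$ and $Y(u_v)$, belongs to $\mathcal S$.

We obtain a continuous map $\mathcal P\to\mathcal S$. It is injective by Lemma~\ref{l:uniq}, so its image is open by invariance of domain. Suppose that $\Om\in\mathcal S$ is in the closure of the image. By Corollary~\ref{c:closed} it is the shape of a pair. By \eqref{eq:shape}, the function $s$ of this pair is constant between the preimages of the marks and $0$. So the pair comes from $\mathcal P$, after a dilation. The image is therefore closed, and equals $\mathcal S$.

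Every shape is a limit of such polygons. Corollary~\ref{c:closed} and Lemma~\ref{l:uniq} complete the proof. \qed

\smallskip
We have also shown that the shapes of regular pairs are dense in the set of all shapes. Lemmas~\ref{l:lim} and~\ref{l:ends} now give the general statement. The arcs below are disjoint because the scales are separated.

\begin{thm}\label{t:all}
For every shape $\Om$ there is an at most countable family of partial pairs $(X^i,Y^i)$ such that
\[
S(\Om)=\sum_iI(X^i,Y^i).
\]
They parametrize, via \eqref{eq:shape}, pairwise disjoint open arcs of the upper boundary and pairwise disjoint open arcs of the lower boundary. At each end, the two arcs of a partial pair either meet or terminate on a cut.
\end{thm}

\section{Product formulas}\label{s:prod}

\subsection{Reduction to the boundary}
Call a pair \emph{tame} if $X(R)+Y(-R)$ approaches its limits at $0$ and $\infty$ at the rates $O(R^\beta)$ and $O(R^{-\beta})$, for some $\beta>0$. Let $\gamma(u):=X(u)$ for $u>0$ and $\gamma(u):=Y(u)$ for $u<0$. In the integrals below, $h$ stands for $h_1(\gamma(u))$ or $h_0(\gamma(u))$ according to the sign of $u$, and similarly for $h^*$.

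\begin{prop}\label{p:bdry}
Let $\Om$ be the shape of a tame pair, and let $\Om^*$ be any shape over the same interval. Then
\begin{align}
S(\Om)&\,=\,\frac A2-\frac12\int_\rr(h-\gamma s)\log|\xi|\,d\gamma,\label{eq:vir}\\
S(\Om^*)&\,\le\,S(\Om)-\int_\rr(h^*-h)\log|\xi|\,d\gamma.\label{eq:tan}
\end{align}
\end{prop}

\begin{proof}
By the theorem of M.~Riesz on conjugate functions, $\log|\xi|$ lies in $L^p$ for every $p<\infty$, with respect to the measure $du/(1+u^2)$. Tameness and the bounds on $m$ show that $(1+u^2)\gamma'$ lies in $L^q$ for some $q>1$. So the integrals converge absolutely.

First suppose that the pair is regular. To get \eqref{eq:tan}, repeat the proof of Proposition~\ref{p:reg} with $G\in\mathcal G_M(\Om^*)$; the first term of \eqref{eq:div} now gives the boundary integral. For \eqref{eq:vir}, observe that \eqref{eq:burg} implies
\begin{align*}
\partial_t\bigl(h\log|\xi|\bigr)+\partial_x\bigl(h\re\xi\bigr)&=h_t\log|\xi|+h_x\re\xi,\\
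\partial_t\bigl(x\ell^2/2\bigr)+\partial_x\bigl(x(\xi\ell-\xi)\bigr)&=\xi\ell-\xi .
\end{align*}
Add $\frac1\pi$ times the imaginary part of the second identity to the first. Since $\ell=\log|\xi|-i\pi h_x$, we obtain
\[
\partial_t\bigl[(h-xh_x)\log|\xi|\bigr]+\partial_x\bigl[h\re\xi+\tfrac x\pi\im(\xi\ell-\xi)\bigr]=2h_t\log|\xi|-h_t .
\]
The second bracket vanishes as $x\to0,L$. By Proposition~\ref{p:reg}, the right-hand side integrates to $A-2S$. This is \eqref{eq:vir}.

In general, use the regularizations. For $u>0$ we have $\xi_\eta(u)=X(u^\eta)-Y(u^\eta e^{i\pi(1-\eta)})$, and the last point tends to $u$ nontangentially. The case $u<0$ is similar, so $s_\eta\to s$ a.e. Therefore $s_\eta$ and $\log|\xi_\eta|$ converge in every $L^p$, $p<\infty$. By dominated convergence, $(1+u^2)\gamma'_\eta$ converges in some $L^q$, $q>1$. So both formulas pass to the limit.
\end{proof}

\subsection{Proof of Theorem~\ref{t:prod}}
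By \eqref{eq:shape}, the function $s$ is piecewise constant with jumps $\ep_v$ at $u_v$. This gives the product for $|\xi|$. Since $\ep_W,\ep_E>0$, the function $\xi$ decays like a power at $0$ and $\infty$, so the pair is tame. From $(h_1-h_0)''=\sum\ep_v\delta_{x_v}$ we get
\begin{equation}\label{eq:mom}
\sum_v\ep_v=\sum_v\ep_vx_v=0,\qquad\sum_v\ep_vx_v^2=2A .
\end{equation}

The function $\xi'/\xi$ is rational. Consider
\[
B:=X\,\frac{\xi'}\xi-X'=Y\,\frac{\xi'}\xi-Y' .
\]
The first expression is meromorphic off the negative axis, and the second off the positive axis. So $B$ is meromorphic on $\mathbb C\setminus\{0\}$, and its poles are simple, at $u_v$ with residue $\ep_vx_v$. Using the first expression for $\re u\ge0$ and the second for $\re u\le0$, we see that $uB$ tends to $0$ at $0$ and is bounded at $\infty$. Hence $B=\sum_{v\ne E}\ep_vx_v/(u-u_v)$.

It follows that $\log|\xi|\,d\gamma=d\Gamma$ on $\rr$, where
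\[
\Gamma(u):=\gamma(u)(\log K-1)+\sum_{w\ne E}\ep_w\bigl(\gamma(u)-x_w\bigr)\log|u-u_w| .
\]
By \eqref{eq:mom} and tameness, $\Gamma$ is continuous on $\rr\cup\{\infty\}$, and $\Gamma(\infty)=L(\log K-1)$. The function $h-\gamma s$ is piecewise constant, with jump $-\ep_vx_v$ at $u_v$. So the integral in \eqref{eq:vir} equals
\[
\sum_v\ep_vx_v\,\Gamma(u_v)\,=\,2A(\log K-1)+\sum_{\{v,w\}}\ep_v\ep_w(x_v-x_w)^2\log|u_v-u_w|,
\]
where the last sum omits $E$. This is \eqref{eq:prod}. \qed

\begin{rem}\label{r:mob}
By \eqref{eq:mom}, we have $\sum_w\ep_w(x_v-x_w)^2=2A$ for every $v$. Therefore \eqref{eq:prod} is unchanged by a real M\"obius change of the coordinate $u$. One omits the vertex at infinity, if there is one, and takes $K$ from the product for $|\xi|$ in the new coordinate. For a straight diagram, $a$ is a single atom and $X$ itself is such a coordinate. Then $K=1$ and $u_v=x_v$.
\end{rem}

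\subsection{Proof of Corollary~\ref{c:alg}}
The limit equals $\sqrt A\,e^{S/A-1/2}$ with $A=|\nu|$, so we must show that $e^{S-3A/2}$ is algebraic. Since $\tau$ is multiplicative over connected components, we may assume that $\nu$ is connected.

Consider the connected polygons without cuts which have the same sequence of slopes $\pm\frac12$ as $\nu$. For these $\xi$ is rational, and $X$ and $-Y$ are obtained by sorting its partial fractions by the signs of the poles. Normalize one of the $|u_v|$ to be~$1$. By Theorem~\ref{t:unif}, the numbers $K$ and $u_v$ are the unique solution of a system of polynomial equations and inequalities over $\mathbb Q$ with parameters $x_v$. So they are semialgebraic functions of the $x_v$, defined over $\mathbb Q$; see~\cite{BCR}.

Move the sides of $\nu$ parallel to themselves by generic rational multiples of $\delta$. For small $\delta>0$ the polygon has no cuts, and \eqref{eq:prod} reads $S-\frac32A=\sum_ie_i(\delta)\log g_i(\delta)$. Here the $e_i$ are polynomials over $\mathbb Q$ and the $g_i>0$ are semialgebraic over $\mathbb Q$. By Puiseux's theorem, $g_i(\delta)\sim\alpha_i\delta^{r_i}$ with $\alpha_i>0$ algebraic. Since $S$ is continuous, $\sum e_i(0)r_i=0$, and $e^{S-3A/2}=\prod\alpha_i^{e_i(0)}$ at $\delta=0$. \qed

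\subsection{Examples}

\begin{ex}
Let $a=b=3\delta_{\sqrt5}+3\delta_{1/\sqrt5}$. Then $\xi$ has zeros at $0,\pm1,\infty$ and poles at $\pm5^{\pm1/2}$, and $K=36/\sqrt5$. Both graphs have vertices at $x=2,3,4$, so the shape is $332/1$. Formula \eqref{eq:prod} gives
\[
S=\tfrac{21}2-22\log2-18\log3+\tfrac{25}2\log5 .
\]
This agrees with the value obtained from the exact product formula in \cite[\S6.1]{MPP}.
\end{ex}

\begin{ex}[thick ribbons]
The skew staircases $\delta_k/\delta_{\lfloor\alpha k\rfloor}$ converge to a trapezoid of area $A=(1-\alpha^2)/2$. After centering, it has $\ep_v=\frac12$ at $x=\pm1$ and $\ep_v=-\frac12$ at $x=\pm\alpha$. By Remark~\ref{r:mob} and symmetry, we can place these vertices at $u=\pm1$ and $u=\pm1/\kappa$. Then
\[
\xi=iC\sqrt{\frac{1-u^2}{1-\kappa^2u^2}}\,,\qquad Y(u)=\frac C\pi\int_{-1}^1\sqrt{\frac{1-v^2}{1-\kappa^2v^2}}\ \frac{dv}{u-v}\,.
\]
Let $\mathbf K,\mathbf E$ be the complete elliptic integrals of modulus $\kappa$. The conditions $Y(1)=1$ and $Y(1/\kappa)=\alpha$ become $C=\pi/(2\mathbf K)$ and $\mathbf K-\mathbf E=\alpha\kappa\mathbf K$. With $K=C/\kappa$, formula \eqref{eq:prod} gives
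\[
c=\frac12+\log\frac{2\kappa\mathbf K\sqrt A}\pi-\frac1{2A}\log\frac{2^{1+\alpha^2}\,\kappa}{(1-\kappa)^{(1-\alpha)^2/2}\,(1+\kappa)^{(1+\alpha)^2/2}}\,.
\]
For $\alpha=\frac12$ we find $\kappa\approx0.859$ and $c\approx-0.184$. The bounds quoted in~\cite{MPT} are $-0.2368\le c\le-0.1648$.
\end{ex}

\section{Schubert polynomials}\label{s:schub}

By \cite{BJS}, the $321$-avoiding permutations $w\in S_n$ correspond to the skew diagrams $\nu$ whose cells lie on $n-1$ consecutive diagonals labeled $1,\ldots,n-1$. By \cite[\S5.3]{MPP}, the number $\Upsilon_w$ is $\tau(\nu)$ times the product of the labels of all cells. So if $\frac1n\nu\to\Om$, then
\[
\frac1{n^2}\log\Upsilon_w\ \to\ V(\Om):=S(\Om)+\int_0^1D(x)\log x\,dx,\qquad D:=h_1-h_0 .
\]
The set of shapes over $[0,1]$ is compact. Hence $n^{-2}\log U(n)\to\max V$.

\begin{proof}[Proof of Theorem~\ref{t:321}]
Let $\varphi(z)=\cos(\frac13\arccos z)$. This function is holomorphic off $(-\infty,-1]$ and maps $\HH$ into $\HH$. By \S\ref{ss:pick},
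\[
X(u):=\frac{\sqrt3}{2\,\varphi(1/u)}\,,\qquad Y(u):=X(-u)
\]
is a pair with $L=1$, and it is tame. Let $\Om$ be its shape. Since $\xi(-\bar u)=-\overline{\xi(u)}$, we have $h_0=-h_1$, and $|\xi|$ is the same function of $x$ on both boundaries.

For $0<u<1$, write $1/u=\cosh3y$. Then
\[
x=X=\frac{\sqrt3}{2\cosh y}\,,\qquad\frac XY=\frac{1+i\sqrt3\tanh y}2=\frac{1+i\sqrt{3-4x^2}}2\,.
\]
Thus $|\xi|=x$ and $\arg\xi=\pi-2\arctan\sqrt{3-4x^2}$ for $x<\frac{\sqrt3}2$.

For $u>1$, write $1/u=\cos3\beta$ with $0<\beta<\frac\pi6$, and put $T=\tan\beta$. Then
\[
x=X=\frac{\sqrt3}2\sqrt{1+T^2},\qquad Y=\frac{\sqrt3}{2\cos(\frac\pi3-\beta)}\,,\qquad\xi=-x\,\frac{1-\sqrt3\,T}{1+\sqrt3\,T}\,.
\]
So $\Om$ is the shape in the theorem. The function $\omega:=\log(x/|\xi|)$ is nonnegative and supported on $[\frac{\sqrt3}2,1]$, where $D=1-x$.

Every shape $\Om^*$ over $[0,1]$ has $D^*\le1-x$. By \eqref{eq:tan},
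\[
V(\Om^*)\,\le\,V(\Om)+\int_0^1(D^*-D)\,\omega\,dx\,\le\,V(\Om).
\]
It remains to compute $V(\Om)$. Integration by parts gives $\int(D-xD')\log x\,dx=2\int D\log x\,dx+A$. Also $D-xD'=1$ on the support of $\omega$. So \eqref{eq:vir} gives
\[
V(\Om)=\frac12\int\omega\,dx=\frac12\int(1-x)\,d\omega=\frac{\sqrt3}4\int_0^{1/\sqrt3}\frac{dT}{1+\frac{\sqrt3}2\sqrt{1+T^2}}=\frac14\log\frac{27}{16}\,.
\]
Here we used $1-x^2=\frac14(1-3T^2)$, and the substitution $T=\sinh y$ for the last step.
\end{proof}

\begin{rem}
The constant can be confirmed independently. The numbers $\Upsilon_w$ above are the nonzero minors of the $n\times n$ Pascal matrix, cf.~\cite{GV}. The sum of the squares of all its minors is $\det\bigl[\delta_{ij}+\binom{i+j}i\bigr]$. By Andrews~\cite{And}, this determinant is the number of cyclically symmetric plane partitions, which is $(27/16)^{n^2/2+o(n^2)}$.
\end{rem}

\section{Final remarks}\label{s:fin}

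\subsection{Historical notes}
The use of the complex Burgers equation for limit shapes goes back to Matytsin~\cite{Mat} and to Kenyon and Okounkov~\cite{KO}. The latter also used a deformation argument to construct rational curves for lozenge tilings of polygons. The surface tension $\sigma$ and the passage from tilings to tableaux are due to Sun~\cite{Sun} and Gordenko~\cite{Gord}. Describing limit shapes by harmonic functions of a conformal coordinate is the method of Kenyon and Prause~\cite{KP}, applied to tableaux by Prause~\cite{Pr}. For dilations of straight shapes, a critical equation of the type \eqref{eq:root} appears in~\cite{BBFM}.

Lemma~\ref{l:lim} is a concentration-compactness argument in the manner of P.-L.~Lions. The exponent in \eqref{eq:prod} has the form of a genus zero tau function of Krichever~\cite{Kr}. The contribution of this paper is the uniformization of arbitrary shapes and the evaluation of the constant.

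\subsection{Finite diagrams}
The definition gives $S(k\Om)=k^2S(\Om)-k^2A\log k$. By compactness, $f^\nu=n!\,e^{S(\nu)+o(n)}$ uniformly over diagrams of size $n$ with $O(\sqrt n)$ rows and columns. In this sense \eqref{eq:prod} is a hook-length formula for individual diagrams. Our proof gives no rate for the error term. For straight shapes, Jensen's inequality gives the exact bound $f^\nu\le n!\,e^{S(\nu)}$, and we do not know whether it holds for all skew shapes. It would follow from $\Upsilon_{w\otimes1^2}\ge\Upsilon_w^4$, conjectured in~\cite{MPPl}.

\subsection{Stanley's problem}
In base $2$, the constant in Theorem~\ref{t:321} is about $0.1887$, against $0.2932$ for layered permutations~\cite{MPPl}. We do not determine the constant over all of $S_n$. Our method needs a description by non-intersecting paths, which general Schubert polynomials are not known to have.

\end{document}
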